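# Strategyproof party-approval elections without anonymity or divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delemazure et al. proved by computer that no anonymous party-approval rule is strategyproof and weakly representative if there are $k\ge3$ seats, more than $k$ parties, and a number $n$ of voters divisible by $2k$. They conjectured that anonymity is unnecessary. We prove this conjecture for every $k\ge13$ by an elementary argument. For every $k\ge4$ we remove both anonymity and divisibility when $n\ge Ck$, where $C$ is an absolute constant. In large electorates, even a quarter of the voters cannot be guaranteed one seat. For three seats and four parties, however, divisibility cannot be removed: we construct an anonymous rule satisfying both axioms whenever $3\nmid n$.

## 1. Introduction

There are $n$ voters, a set $P$ of $m$ parties, and $k$ seats. A *ballot* is a nonempty subset of $P$. A *committee* is a vector $W\in\mathbb Z_{\ge0}^P$ with sum $k$. For any vector $W$ and set $X\subseteq P$, write $W_X=\sum_{x\in X}W_x$. A *rule* $f$ maps each profile $A=(A_1,\dots,A_n)$ of ballots to a committee.

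- $f$ is *strategyproof* if $f_{A_i}(A)\ge f_{A_i}(A')$ whenever $A'$ differs from $A$ only in the ballot of voter $i$.
- $f$ has *quota* $q$ if $f_x(A)\ge1$ whenever at least $q$ voters report $\{x\}$.
- $f$ satisfies *weak representation* (WR) if it has quota $n/k$.
- $f$ satisfies *weak proportional representation* (WPR) if, for every positive integer $\ell$, we have $f_x(A)\ge\ell$ whenever at least $\ell n/k$ voters report $\{x\}$.
- $f$ is *anonymous* if it is invariant under permutations of the voters.

### Previous results

To my knowledge, the strongest known impossibility in this model is the following.

> **Theorem (Delemazure, Demeulemeester, Eberl, Israel and Lederer [5]).** Let $k\ge3$ and $2k\mid n$. No anonymous strategyproof rule satisfies WR if $m\ge k+1$, and none satisfies WPR if $m\ge4$.

Its base case is a SAT proof involving 635 profiles. The authors conjecture that anonymity can be omitted from the WR statement. They describe divisibility as mainly a technical assumption that they could not remove.

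More is known when each party may hold at most one seat. For $k\ge3$, $m\ge k+1$ and $k\mid n$, Peters [8] proved an impossibility using a weaker form of strategyproofness and an efficiency axiom. With a stronger proportionality axiom, his result covers all large $n$. He also reported computer evidence of positive results when $k\nmid n$, without short descriptions of the rules. Ai and Tao [1] proved an impossibility for randomized rules and justified representation, without efficiency, again for $k\mid n$. These theorems do not cover party-approval rules.

### New results

None of our impossibility results assumes anonymity.

**Theorem 1.** There is an absolute constant $C$ such that, for $m\ge k+1$, no strategyproof rule satisfies WR in any of the following cases:

- (a) $k\ge4$ and $n\ge Ck$;
- (b) $k\ge13$ and $2k\mid n$;
- (c) $k\ge20$, and either $n\ge52k$ or $n\in\{2k,3k,4k,\dots\}$.

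A linear lower bound on $n$ is necessary: if $n\le k$, each voter can be given a seat to fill.

The next theorem shows that the quota $n/k$ is far from attainable. Define
$$\tau_4=\frac3{10},\qquad \tau_m=\frac{2^{m-2}}{2^m-2}\quad(m\ge2,\ m\ne4).$$
Thus $\tau_m>1/4$ for every $m$.

**Theorem 2.**

- (a) Fix $k\ge1$, $m\ge2$ and $0<t<\tau_m$. For all sufficiently large $n$ and every strategyproof rule $f$, there is a committee $W$ with the following property. For each nonempty $X\subsetneq P$, there is a profile $A$ in which at least $tn$ voters report $X$ and $f_X(A)\le W_X$. In particular, if $m>k$, then $f$ does not have quota $tn$.
- (b) For every $\alpha\ge1$ there is $C(\alpha)$ such that no strategyproof rule has quota $\alpha n/k$ when $k\ge4\alpha$, $m\ge k+1$ and $n\ge C(\alpha)k$.

Part (a) says that whatever a strategyproof rule guarantees to every quarter of a large electorate is already guaranteed by a constant rule. Theorem 1(a) is the case $\alpha=1$ of part (b).

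**Theorem 3.** If $k<m\le3k/2$, then for every $n$ there is an anonymous strategyproof rule with quota $\lfloor n/3\rfloor+1$. If $k=3$, $m=4$ and $3\nmid n$, there is an anonymous strategyproof rule satisfying WPR, and hence WR.

Consequently, the bound $k\ge4$ in Theorem 1(a) is optimal, and both impossibilities of [5] become false if divisibility is simply deleted.

**Corollary 4.** No strategyproof rule satisfies WPR if $k\ge13$, $m\ge14$ and $2k\mid n$. There is also an absolute constant $C'$ such that none does if $n\ge C'k$ and either $k\ge4,\ m\ge5$ or $k\ge7,\ m=4$.

## 2. Reductions

Applying strategyproofness one voter at a time gives:

**(M)** If some voters replace their ballots by $X$, then $f_X$ does not decrease. Equivalently, if some voters who report $X$ change their ballots, then $f_X$ does not increase.

The following operations, familiar from [5, 8], preserve strategyproofness.

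- *Freezing:* fix some voters' ballots and regard $f$ as a rule for the remaining voters.
- *Forming blocs:* make a group report a common ballot and regard it as one voter. This uses (M).
- *Merging:* treat a set $Y$ of parties as one party, which is approved as a whole and receives $f_Y$ seats.
- *Deleting seats:* subtract $s$ seats from a party that always receives at least $s$.

Freezing preserves a quota $q$. So does merging, because by (M), $q$ voters reporting $Y$ obtain at least as many seats for $Y$ as they would by reporting $\{y\}$ for some $y\in Y$. For impossibility results about quotas, it therefore suffices to consider $m=k+1$.

For positive integers $\ell,q$, let $N(\ell,q)$ be the least $n$ for which there is no strategyproof rule with $n$ voters, $\ell$ parties, $\ell-1$ seats and quota $q$. By freezing, there is no such rule for any larger $n$ either. Clearly $N(1,q)=q$.

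**Lemma 5.** $N(\ell+\ell',q)\le N(\ell,q)+N(\ell',q)$.

*Proof.* Suppose $f$ is strategyproof, with quota $q$ and $\ell+\ell'-1$ seats. Suppose its parties split into sets $L,L'$ of sizes $\ell,\ell'$, and its voters split into sets $V,V'$ of sizes $N(\ell,q),N(\ell',q)$.

When $V$ reports $L$ and $V'$ reports $L'$, either $f_L\le\ell-1$ or $f_{L'}\le\ell'-1$. By symmetry assume the former, and freeze $V'$ at $L'$. By (M), whatever $V$ reports we have $f_L\le\ell-1$, and hence $f_{L'}\ge\ell'$.

Merge $L'$ with one party $x\in L$. The merged party always has at least $\ell'$ seats. If $q$ voters report $\{x\}\cup L'$, it has at least $\ell'+1$ seats, since they would obtain that many by reporting $\{x\}$. Delete $\ell'$ of its seats. The result is a strategyproof rule for $V$ with $\ell$ parties, $\ell-1$ seats and quota $q$, a contradiction. ∎

## 3. An elementary impossibility

Lemma 5 gives $N(7,2)\le14$. We first save one voter.

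**Proposition 6.** $N(7,2)\le13$.

*Proof.* Suppose $f$ is strategyproof, with 13 voters, 7 parties, 6 seats and quota 2. We write $ab$ for $\{a,b\}$.

**Signs.** A *configuration* is a profile of singleton ballots in which one party, the *short* party, has one voter and every other party has two. The two voters of such a party form a *pair*, and $u'$ denotes the partner of $u$.

Let $A$ be a configuration with short party $b$, and let $u$ belong to the pair of party $a$. Let $A^u$ be the configuration obtained when $u$ switches to $b$. Let $A[u]$ be the profile obtained when $u$ switches to $ab$.

In $A[u]$, the five other parties each have a seat. Also $f_{ab}\ge1$, since $u$ could report $a$. Hence exactly one of $a,b$ has a seat. Put $\sigma(A,u)=+1$ if it is $b$, and $\sigma(A,u)=-1$ otherwise. Since $A^u[u]=A[u]$,
$$\sigma(A^u,u)=-\sigma(A,u).\tag{1}$$

We claim that, for voters $u,v$ in different pairs,
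$$\sigma(A,u)=\sigma(A,v)\quad\Longrightarrow\quad\sigma(A^v,u')=\sigma(A,v).\tag{2}$$

First suppose both signs are $+1$. Let $u,u'$ report $a$, let $v,v'$ report $c$, and let $o$ be the voter of the short party $b$. Keep everyone else fixed, so that $a,b,c$ share at most two seats. Consider four profiles.

| Row | $u$ | $u'$ | $o$ | $v$ | $v'$ |
|---|---|---|---|---|---|
| 1 | $ab$ | $a$ | $b$ | $bc$ | $c$ |
| 2 | $ab$ | $a$ | $b$ | $b$ | $c$ |
| 3 | $ab$ | $ac$ | $b$ | $b$ | $c$ |
| 4 | $a$ | $ac$ | $b$ | $b$ | $c$ |

1. In row 1, voter $u$ could move to $A[v]$, so $f_{ab}\ge2$. Voter $v$ could move to $A[u]$, so $f_{bc}\ge2$. Hence $f_b=2$.
2. In row 2, (M) gives $f_b=2$, so $f_a=0$.
3. In row 3, voter $u'$ has left the ballot $a$, so $f_a=0$. She could report $c$, so $f_{ac}\ge1$. Hence $f_c\ge1$ and $f_{ab}\le1$.
4. In row 4, voter $u$ has left the ballot $ab$, so $f_{ab}\le1$. The quota gives $f_b\ge1$, so $f_a=0$.

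Row 4 is $A^v[u']$, and the short party of $A^v$ is $c$. Thus $\sigma(A^v,u')=+1$.

Now suppose both signs are $-1$ but $\sigma(A^v,u')=+1$. By (1), $\sigma(A^v,v)=+1$. The case just proved, applied to $(A^v,u',v)$, gives $\sigma(A,u)=+1$. This contradiction proves (2).

**An upper bound on agreement.** A *flag* is a triple $(A,u,v)$ with $u,v$ in different pairs of the configuration $A$. Its first and second signs are $\sigma(A,u)$ and $\sigma(A,v)$. The flag *agrees* if these are equal. Define
$$T(A,u,v)=(A^v,v,u').$$

Record the five voters involved in a flag as $(u,u',v,v',o)$. Record the parties of $u,v,o$ as $(a,c,b)$. The map $T$ leaves all other voters in place and acts by
$$(u,u',v,v',o)\mapsto(v,o,u',u,v'),\qquad(a,c,b)\mapsto(b,a,c).$$
These are a 5-cycle and a 3-cycle, so $T^{15}$ is the identity. For every flag $\varphi$:

- (i) By (1), $T\varphi$ agrees exactly when the second signs of $\varphi$ and $T\varphi$ differ.
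- (ii) By (1) and (2), $\varphi$ and $T\varphi$ do not both agree.

Consider the cyclic sequence $\varphi,T\varphi,\dots,T^{14}\varphi$. Its number of agreeing flags is even by (i) and at most 7 by (ii), so it is at most 6. Averaging over $\varphi$ shows that at most $2/5$ of all flags agree.

**A matching lower bound.** Fix a configuration and select one voter from each of its six pairs. Among the 15 two-element sets of selected voters, at least 6 have equal signs. Equality holds only if three signs are positive and three are negative. Averaging over configurations and selections shows that at least $2/5$ of all flags agree.

So exactly $2/5$ of all flags agree, and every selection has sign sum zero. Replacing one selected voter by her partner shows that $\sigma(A,u)=\sigma(A,u')$ always.

**The contradiction.** Define $S(A,u,v)=(A^v,v,u)$. Since partners have equal signs, $S\varphi$ has the same signs as $T\varphi$. Thus (i) and (ii) also hold for $S$. But $S$ acts by
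$$(u,u',v,v',o)\mapsto(v,o,u,u',v'),\qquad(a,c,b)\mapsto(b,a,c),$$
so $S^6$ is the identity. The number of agreeing flags among $\varphi,S\varphi,\dots,S^5\varphi$ is even and at most 3, hence at most 2. Therefore at most $1/3$ of all flags agree, a contradiction. ∎

*Proof of Theorem 1(b,c).* Let $q=\lceil n/k\rceil\ge2$ and $s=\lfloor q/2\rfloor$. We have
$$N(7,q)\le7q-s.$$
Indeed, given a rule with quota $q$ on $7q-s$ voters, freeze $q-2s$ voters at each of the seven singletons. Divide the rest into 13 blocs of size $s$. The resulting rule has quota 2, so Proposition 6 applies.

Put $j=\lfloor(k+1)/7\rfloor$. Lemma 5 gives
$$N(k+1,q)\le(k+1)q-js.\tag{3}$$
It remains to show that the right side is at most $n$.

If $n=kq$, we need $js\ge q$. This holds if $q$ is even and $k\ge13$, since then $j\ge2$. It holds for every $q\ge2$ if $k\ge20$, since then $j\ge3$.

Finally, let $k\ge20$ and $n\ge52k$. Then $j\ge3$ and $s\ge26$, so $(j-2)s\ge7j+5\ge k$. Hence $js\ge2s+k\ge q+k-1$. The right side of (3) is therefore at most $k(q-1)+1\le n$. ∎

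## 4. Large electorates

We first extract from any sequence of strategyproof rules a limit that is deterministic and depends only on the proportions of the ballots. We then study the boundaries between its outcomes.

We use two published results.

**Influence inequality** (Bourgain et al. [4], in the form of [7, §2]). There is an absolute $c>0$ with the following property. Let $E$ be an event in a finite power of a probability space, with $0<\Pr(E)<1$. Let $I_i$ be the probability that the conditional probability of $E$, given all coordinates except $i$, is neither 0 nor 1. Then
$$\sum_i I_i\ \ge\ c\,\Pr(E)\bigl(1-\Pr(E)\bigr)\log\frac1{\max_i I_i}.\tag{4}$$

**Finitely valued functions of bounded variation** ([2, §§3.7–3.9 and 4.4]). Let $\Omega\subseteq\mathbb R^d$ be open. Suppose the measurable map $F:\Omega\to\mathbb R^m$ takes finitely many values, and its distributional partial derivatives are locally finite measures. Then there are a Borel set $J$, Borel maps $F^+,F^-$ from $J$ to the values of $F$, and a Borel unit vector field $\nu$ on $J$, such that for every direction $w$,
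$$\partial_wF=(F^+-F^-)\,(\nu\cdot w)\,\mathcal H^{d-1}|_J.\tag{5}$$
Here $\mathcal H^{d-1}$ is Hausdorff measure.

### 4.1 A deterministic limit

Fix $P$ and $k$, with $m\ge2$. Let $\mathcal B$ be the set of nonempty proper subsets of $P$. Let $\Omega\subset\mathbb R^{\mathcal B}$ be the simplex of strictly positive probability vectors, viewed as an open subset of its affine hull, of dimension $d=|\mathcal B|-1$. Write $e_X$ for the unit vector of ballot $X$, and $X^c=P\setminus X$.

For a rule $h$, let $\Phi[h](p)$ be its expected outcome when ballots are drawn independently from $p\in\Omega$. Write $p\prec_Xp'$ if $p'_Y<p_Y$ for all $Y\ne X$. A sample from $p'$ can then be obtained from a sample from $p$ by changing some ballots to $X$. So for strategyproof $h$, (M) gives
$$p\prec_Xp'\quad\Longrightarrow\quad\Phi_X[h](p)\le\Phi_X[h](p').\tag{6}$$
The same coupling shows that $\Phi_X[h]$ is nondecreasing in each direction $e_X-e_Y$.

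**Lemma 7.** Take a sequence of strategyproof rules whose numbers of voters tend to infinity. Let $H_r$ be the set of rules obtained from a member with $n\ge r$ voters by freezing at most $n/r$ of them. There are $h^r\in H_r$, for $r\ge2$, such that $\Phi[h^r]$ converges almost everywhere to a committee-valued function $F$.

*Proof.* **Step 1: choosing the frozen voters.** Fix a countable dense set $D\subset\Omega$. Let $K_r$ be the closure of $\{\Phi[h]|_D:h\in H_r\}$ in the compact metrizable space $[0,k]^{D\times P}$. These sets are nonempty and nested, so $K=\bigcap_rK_r$ is nonempty and compact.

Enumerate $D\times P$, and let $G$ be the lexicographically largest element of $K$. It exists by maximizing the coordinates successively and using compactness. Choose $h^r\in H_r$ with $\Phi[h^r]\to G$ on $D$.

Write $h|_{i\to Y}$ for $h$ with voter $i$ frozen at $Y$. We claim that for any choice of voters $i_r$ of $h^r$, and every $Y\in\mathcal B$,
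$$\Phi[h^r|_{i_r\to Y}]\to G\quad\text{on }D.\tag{7}$$

By compactness, it suffices to consider a subsequence on which these functions converge for all $Y$, with limits $G^Y$. Since $h^r|_{i_r\to Y}\in H_{\lfloor r/2\rfloor}$, each $G^Y$ lies in $K$. Conditioning on the ballot of $i_r$ gives
$$G(p)=\sum_Yp_YG^Y(p)\qquad(p\in D).$$
Suppose some $G^Y$ differs from $G$, and take the first coordinate at which any of them does. By maximality, all of them are at most $G$ in that coordinate, and one is smaller. This contradicts the displayed identity, since all $p_Y>0$. Thus (7) holds.

**Step 2: convergence almost everywhere.** For $p\in\Omega$ define
$$L_X(p)=\sup\{G_X(z):z\in D,\ z\prec_Xp\},\qquad U_X(p)=\inf\{G_X(z):z\in D,\ p\prec_Xz\}.$$
These functions are semicontinuous, hence measurable, and $L_X\le U_X$ by (6). If $p\prec_Xp'$, some $z\in D$ satisfies $p\prec_Xz\prec_Xp'$, so $U_X(p)\le L_X(p')$.

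Along any line in direction $\sum_Y(e_X-e_Y)$, the open intervals $(L_X(p),U_X(p))$ are therefore disjoint. Only countably many can be nonempty. By Fubini's theorem, almost every $p$ satisfies $L_X(p)=U_X(p)$ for all $X$. Call such a point *regular*.

At a regular point, (6) shows that convergence to $G$ on $D$ forces convergence at $p$, with a limit determined by $G$. Call this limit $F(p)$. Thus $\Phi[h^r](p)\to F(p)$, and by (7),
$$\Phi[h^r|_{i_r\to Y}](p)\to F(p)\tag{8}$$
for every regular $p$, every $Y$ and every choice of voters $i_r$.

**Step 3: integrality.** Fix a party $x$ and put
$$\delta_{r,i}(p)=\Phi_x[h^r|_{i\to\{x\}}](p)-\Phi_x[h^r|_{i\to\{x\}^c}](p).$$
Given the other ballots, voter $i$ maximizes $h^r_x$ by reporting $\{x\}$ and minimizes it by reporting $\{x\}^c$. Since $h_x^r$ is integer-valued, $\delta_{r,i}(p)$ bounds the influence $I_i$ on each event $\{h_x^r\ge s\}$. By (8), $\max_i\delta_{r,i}(p)\to0$ at every regular $p$.

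By the product rule, the nonnegative function $\sum_i\delta_{r,i}$ is the derivative of $\Phi_x[h^r]$ in direction $e_{\{x\}}-e_{\{x\}^c}$. Since $0\le\Phi_x[h^r]\le k$, the integral of this derivative over $\Omega$ is bounded independently of $r$. Fatou's lemma gives
$$\liminf_r\sum_i\delta_{r,i}(p)<\infty\quad\text{for almost every }p.$$

Fix such a regular $p$, and a subsequence along which the sum is bounded. As in the standard sharp-threshold argument [6], inequality (4) now forces
$$\Pr(h_x^r\ge s)\bigl(1-\Pr(h_x^r\ge s)\bigr)\to0\qquad(s=1,\dots,k).$$
Hence $F_x(p)=\lim_r\sum_{s=1}^k\Pr(h_x^r\ge s)$ is an integer. The coordinates of $F(p)$ are nonnegative and sum to $k$, so $F(p)$ is a committee almost everywhere. ∎

### 4.2 A distribution that favours every change

**Lemma 8.** There is $\mu\in\Omega$ such that every nonzero $\Delta\in\mathbb R^P$ with $\Delta_P=0$ satisfies $\mu\{Y:\Delta_Y>0\}\ge\tau_m$.

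*Proof.* For $m\ne4$, take $\mu$ uniform. Choose $x$ with $\Delta_x\ne0$. For each $Y\not\ni x$, at least one of $\Delta_Y$ and $\Delta_{Y\cup\{x\}}$ is nonzero. Thus at least $2^{m-1}$ sets have nonzero sum, and all of them lie in $\mathcal B$. Complementation reverses signs, so half of them have positive sum.

For $m=4$, give each two-element ballot weight $1/10$ and each other ballot in $\mathcal B$ weight $1/20$. Then
$$\mu\{Y:\Delta_Y>0\}=a/10+b/20,$$
where $a$ counts the partitions of $P$ into two pairs with nonzero sums, and $b$ counts the nonzero coordinates of $\Delta$. We have $a\ge1$ and $b\ge2$. If $a\ge2$, the weight is at least $3/10$. If $a=1$, then $\Delta$ is a multiple of a permutation of $(1,1,-1,-1)$, so $b=4$ and the weight is again $3/10$. ∎

### 4.3 Proof of Theorem 2(a)

For a rule $f$, let $g(X)$ be the minimum of $f_X$ over profiles in which at least $tn$ voters report $X$. We must find a committee $W$ with $W_X\ge g(X)$ for all $X\in\mathcal B$.

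Suppose this fails for strategyproof rules with arbitrarily many voters. There are finitely many possible functions $g$, so we may assume that all these rules have the same one. Apply Lemma 7 to obtain $F$. It has two properties:
$$\partial_{e_X-e_Y}F_X\ge0\quad\text{as a distribution, for all }X,Y\in\mathcal B,\tag{9}$$
$$F_X(p)\ge g(X)\quad\text{for almost every }p\text{ with }p_X>t.\tag{10}$$
Property (9) passes from $\Phi[h^r]$ to $F$ by bounded convergence. Property (10) follows from the law of large numbers, since the fraction of frozen voters tends to zero.

A nonnegative distribution is a locally finite measure. For each $x$, the directions $e_{\{x\}}-e_Y$ span the tangent space of $\Omega$. Hence (9) shows that (5) applies to $F$.

Put $\Delta=F^+-F^-$, so that $\Delta_P=0$. Regard $\nu$ as a vector $(\nu(Y))_{Y\in\mathcal B}$. By (5) and (9), at $\mathcal H^{d-1}$-almost every point of $J$,
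$$\Delta_Y\bigl(\nu(Y)-\nu(Z)\bigr)\ge0\qquad\text{for all }Y,Z\in\mathcal B.$$
Consequently,
$$\Delta_Y>0\ \Rightarrow\ \nu(Y)=\max\nu,\qquad\Delta_Y<0\ \Rightarrow\ \nu(Y)=\min\nu.\tag{11}$$

Write $\tau=\tau_m$ and take $\mu$ from Lemma 8. For $X\in\mathcal B$, put $z^X=\tau e_X+(1-\tau)e_{X^c}$. If $\Delta_X>0$, then $\Delta_{X^c}<0$, and Lemma 8 and (11) give
$$\nu\cdot\mu\ \ge\ \tau\max\nu+(1-\tau)\min\nu\ =\ \nu\cdot z^X.$$
If $\Delta_X<0$, applying Lemma 8 to $-\Delta$ gives
$$\nu\cdot\mu\ \le\ \tau\min\nu+(1-\tau)\max\nu\ =\ \nu\cdot z^X.$$
In all cases $\Delta_X\,\nu\cdot(\mu-z^X)\ge0$. By (5),
$$\partial_{\mu-z^X}F_X\ge0.\tag{12}$$

Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)\tau>t$, and put $w^X=(1-\varepsilon)(\mu-z^X)$. The point $\mu-w^X=\varepsilon\mu+(1-\varepsilon)z^X$ lies in $\Omega$ and has $X$-coordinate greater than $t$. The same holds for $p-w^X$ whenever $p$ is sufficiently close to $\mu$.

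Since $\Omega$ is convex, (12) and (10) imply that almost every $p$ near $\mu$ satisfies
$$F_X(p)\ \ge\ F_X(p-w^X)\ \ge\ g(X)\qquad\text{for all }X\in\mathcal B.$$
For almost every such $p$, the vector $W=F(p)$ is a committee. This contradicts the choice of $g$.

Finally, if $m>k$, every committee $W$ has a party $x$ with $W_x=0$. Taking $X=\{x\}$ proves the last assertion. ∎

### 4.4 Proof of Theorems 2(b) and 1(a)

Let $\ell_0=\lceil4\alpha\rceil+1$. Choose $t>1/4$ with $t<\tau_\ell$ for all $\ell_0\le\ell<2\ell_0$. By Theorem 2(a), there is $h_0=h_0(\alpha)$ such that, for these $\ell$,
$$N(\ell,q)\le h\quad\text{whenever }h\ge h_0\text{ and }q\le th.$$

Put $j=\lfloor(k+1)/\ell_0\rfloor\ge1$. Then $k+1$ is a sum of $j$ integers in $[\ell_0,2\ell_0)$, and $k\ge j(\ell_0-1)\ge4\alpha j$. Set $h=\lfloor n/j\rfloor$ and $q=\lceil\alpha n/k\rceil$. We have
$$h\ge\lfloor n/k\rfloor,\qquad q\le\frac n{4j}+1\le\frac{h+1}4+1.$$
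Thus $h\ge h_0$ and $q\le th$ once $n/k$ exceeds a constant depending only on $\alpha$. Lemma 5 gives $N(k+1,q)\le jh\le n$. ∎

### 4.5 Proof of Corollary 4

Let $f$ be strategyproof and satisfy WPR, and let $k'\le k$. Freeze $\lceil(k-k')n/k\rceil$ voters at one singleton, and delete $k-k'$ seats from that party. The resulting rule has $k'$ seats and $n'=\lfloor k'n/k\rfloor$ voters. It gives a party at least $\ell$ seats whenever at least $\ell n/k$ of these voters report its singleton.

- If $k\ge13$, $m\ge14$ and $2k\mid n$, take $k'=13$. Then $26\mid n'$ and the rule satisfies WR, contradicting Theorem 1(b).
- If $k\ge4$ and $m\ge5$, take $k'=4$ and merge down to five parties. As $n/k\to\infty$, we have $(n/k)/n'\to1/4<\tau_5$. This contradicts Theorem 2(a) for large $n/k$.
- If $k\ge7$ and $m=4$, take $k'=7$. We have $(2n/k)/n'\to2/7<\tau_4$. For large $n/k$, Theorem 2(a) yields a seven-seat committee with at least two seats for each of four parties, which is impossible. ∎

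## 5. A rule that protects more than a third of the voters

The construction uses the strategyproofness of the Borda count on cyclic preference domains, due to Barbie, Puppe and Tasnádi [3]. We verify what we need directly.

*Proof of Theorem 3.* **Two seats for three parties.** Label three of the parties by $\mathbb Z_3$. A voter has *type* $i$ if her ballot, restricted to them, is $\{i\}$ or $\{i,i+2\}$. Voters approving all three or none have type 0. If $3\mid n$, add one fictitious voter of type 0.

Let $n_i$ count the voters of type $i$, and let $n'=n_0+n_1+n_2$. Define scores $B_i=2n_i+n_{i+1}$. Then
$$B_i-B_{i+1}=3n_i-n'.$$
Since $3\nmid n'$, the scores are distinct. Give one seat to each of the two highest-scoring parties.

If more than $n/3$ real voters report $\{i\}$, then $3n_i>n'$. Thus $B_i>B_{i+1}$, and $i$ has a seat.

For strategyproofness, note that voters approving all three parties or none are indifferent. If any other voter of type $i$ misreports, none of the following differences increases:
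$$B_i-B_{i+1}=3n_i-n',\qquad B_i-B_{i+2}=n'-3n_{i+2},\qquad B_{i+2}-B_{i+1}=n'-3n_{i+1}.$$
They include $B_x-B_y$ for every approved $x$ and unapproved $y$. To gain, she would have to change the lowest-scoring party from an approved $x$ to an unapproved $y$. This requires increasing $B_x-B_y$, so she cannot gain.

**More parties.** If $k<m\le3k/2$, choose $m-k$ disjoint triples of parties. Apply the preceding rule to each triple, and give one seat to every remaining party. This allocates $k$ seats. The rule is anonymous and has quota $\lfloor n/3\rfloor+1$. It is strategyproof because a voter's seats add over the components.

**WPR for three seats.** Let $k=3$, $m=4$ and $3\nmid n$, and fix an order of the parties. Call a party *dominant* if more than $2n/3$ voters approve it. If a dominant party exists, give all three seats to the first one. Otherwise use the rule just constructed. This rule is anonymous.

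A misreport can create dominance only for a party the voter does not approve, and can destroy it only for a party she approves. There are three cases.

- If the first dominant party is one she approves, she already has all three seats.
- If it is one she does not approve, then after any misreport all seats still go to a party she does not approve.
- If no party is dominant, a misreport either gives her no seats or leaves the preceding strategyproof rule in force.

So the rule is strategyproof.

Suppose at least $n/3$ voters report $\{x\}$. Since $3\nmid n$, strictly more than $n/3$ do, and no other party is dominant. Thus $x$ gets a seat in either branch of the rule. If at least $2n/3$ voters report $\{x\}$, then $x$ is the only dominant party and gets all three seats. This proves WPR. ∎

## 6. What remains open

Theorem 1 proves the anonymity conjecture of [5] except for $k=3$ and finitely many pairs $(k,n)$ with $4\le k\le12$. Those cases are not settled here. The constants $C$, $C'$ and $C(\alpha)$ come from compactness, and we give no numerical values for them.

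For $k<m\le3k/2$, Theorems 2 and 3 place the smallest asymptotically attainable quota fraction in $(1/4,1/3]$. It equals $1/3$ for $(k,m)=(2,3)$, since $\tau_3=1/3$. Its value in general is open.
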